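\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tri}{\mathrel{\lhd}}
\newcommand{\opp}{^{\mathrm{op}}}
\newcommand{\plusj}{\mathbin{+_{\mathrm{j}}}}
\tikzset{
  nd/.style={circle,fill=black,text=white,inner sep=0pt,
             minimum size=4.6mm,font=\footnotesize},
  cl/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.6mm}}

\title{On superswitches and pairing strategies in Hex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Demer and Selinger proved that Hex has infinitely many
  distinguishable 3-terminal positions, by realizing a sequence of
  game values called superswitches. Their proof depends on computing
  the canonical form of a position with twelve empty cells. We give a
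  short proof that can be checked by hand. The existence of infinitely
  many distinguishable positions follows from five pairing strategies
  on six cells and a counting argument, without any combinatorial game
  theory. The same method realizes each superswitch exactly, using
  only the definition of the order on games.
\end{abstract}

\section{Introduction}

In Piet Hein's game of Hex, Black and White take turns putting stones
on a rhombus tiled by hexagons, and each tries to link a pair of
opposite sides. Part of the board may be fenced off by stones that have
already been played. If the fence consists of three black and three
white arcs in alternation, we speak of a \emph{3-terminal position},
and the arcs are its \emph{terminals}. Such a position affects the
result of the game only through its \emph{outcome}, which records the
black terminals that end up joined. There are just five outcomes, but
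they can be contested in many ways.

Selinger \cite{S} developed a combinatorial game theory that assigns a
\emph{value} to each such position. For incomparable outcomes $a$ and
$b$, he showed that the games
\[
  G_0=a,\qquad G_{n+1}=\{a,b\mid G_n\}
\]
have distinct values \cite[Prop.~10.2]{S}. Demer, Selinger, and Wang
\cite{DSW} realized a large class of values, including these, by
monotone set coloring games, which need not be Hex positions. Demer and
Selinger \cite{DS} named the $G_n$ \emph{superswitches} and settled the
question for Hex. Their main theorem on 3-terminal values says that
\emph{every $G_n$ is the value of a 3-terminal Hex position, and any
two of these positions can be told apart by a Hex context}
\cite[Secs.~4.1--4.3]{DS}.

Their proof starts by expanding a position with twelve empty cells
(hence $3^{12}$ partial colorings) into a game form and computing its
canonical form, which turns out to be $G_1$. This computation is
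reported rather than displayed. Two inductive calculations with sums of
abstract games then give the values of concatenated superswitches, and
of a superswitch played against a dual one.

We prove the same theorem without canonical forms, a theory of sums, or
a computer. The main observation is that distinguishing positions does
not require their values. It is enough to have a position in which
White can keep two terminals apart, while Black has a choice of
connections that White cannot take away without losing a move. Both
properties can be certified by pairings.

Several ingredients come from \cite{DS}. Our two basic positions are
the simpleswitch and the superswitch found there, redrawn as graphs.
The ways of combining positions, the embedding of graphs in the board,
and the idea of racing a switch against its dual are also theirs. So is
the device of spending spare moves on filling a context, which they
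apply to a different problem \cite[Sec.~4.8]{DS}. Our contribution is
the analysis of the two positions by pairings, and a route from there
to the theorem that avoids calculating with values.

\subsection*{Outline of the paper}

Section~\ref{sec:background} fixes terminology. In
Section~\ref{sec:infinite}, we define switches, give an example with six
cells, and show that chains of different lengths built from any one
switch are distinguishable. This already yields infinitely many
positions. In Section~\ref{sec:exact}, the only place where values are
needed, we show that the chains built from the twelve-cell position
have the values $G_n$.

\section{Background on 3-terminal positions}\label{sec:background}

\subsection{Outcomes and strategies}

Number the black terminals $1,2,3$. A position is \emph{full} if it has
no empty cell. The outcome of a full position is $\top$ if Black joins
all three terminals and $\bot$ if Black joins no two. It is $a$, $b$,
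or $c$ if Black joins only $\{2,3\}$, only $\{1,3\}$, or only
$\{1,2\}$, respectively. Outcomes are ordered by $\bot<a,b,c<\top$.

We say that Black \emph{holds} $x$ if he can force an outcome $\geq x$
moving second, and that he \emph{can get} $x$ if he can do so moving
first. For White, the same words refer to forcing an outcome $\leq x$.
In a full position, they just describe the outcome.

An extra stone never harms its owner. Hence a player who holds $x$ can
get $x$, and we may allow our strategies to pass. For the same reason,
second-player strategies in disjoint regions can be followed
simultaneously, by answering each move in its own region.

A \emph{pairing} is a set of disjoint pairs of empty cells. By answering
a move in a pair with its partner, a player moving second obtains at
least one cell of each pair. The pairing \emph{guarantees} whatever is
true of all full positions in which the player has done so.

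\subsection{Networks}

A \emph{network} is a finite plane bipartite graph whose two kinds of
vertices are called \emph{nodes} and \emph{cells}. Each cell touches at
most three nodes, and three nodes on the outer face are the terminals
$1,2,3$. The players color the cells. A black cell joins all the nodes
it touches, and a white cell joins nothing. The following is the easy
direction of the universality theorem of \cite[Sec.~2.2]{DS}.

\begin{lemma}
  Every network is realized by a 3-terminal Hex position with the same
  empty cells and the same outcome for each coloring.
\end{lemma}

\begin{proof}
  Draw the network in a disk, with the terminals on the boundary. Use
  polygonal edges that leave each cell along distinct members of a
  fixed set of three directions $120^\circ$ apart. Overlay a fine
  hexagonal grid. After a small adjustment, each cell is the center of
  a hexagon, and the three directions point to mutually non-adjacent
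  neighbors of it. Leave these hexagons empty, trace the edges at each
  node by a connected group of black stones, and fill the rest with
  white stones. If the grid is fine enough, different groups do not
  touch, and each empty hexagon touches exactly the groups of its
  nodes.
\end{proof}

\subsection{Chains, juxtapositions, and duals}

Positions can be wired together on a large board by paths of black
stones, with mirror images taken where needed and all unused space
filled in white.

The \emph{chain} with \emph{links} $L_1,\ldots,L_n$ is formed by wiring
all the terminals~1 together, and terminal~2 of each link to terminal~3
of the next. Its terminals are the common terminal~1, terminal~2 of
$L_n$, and terminal~3 of $L_1$. The empty chain is a full position with
outcome $a$. Full chains have the following properties.
\begin{itemize}
\item[(C1)] If all links have outcome $\geq a$, so does the chain, and
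  likewise for $\leq a$.
\item[(C2)] If one link has outcome $\geq b$ and all earlier ones have
  outcome $\geq a$, the chain has outcome $\geq b$.
\item[(C3)] If no link joins its terminals 1 and 2, neither does the
  chain. If in addition some link has outcome $\leq b$, so does the
  chain.
\end{itemize}
The first two are clear. For (C3), walk backwards from terminal~2. The
walk crosses links of outcome $a$ without meeting terminal~1, and it
stops at any link of outcome $b$ or $\bot$.

The \emph{juxtaposition} $X\plusj Y$ is the position on a whole board
formed by wiring the two terminals~1 together, the two terminals~2
together, and the two terminals~3 to Black's two sides. Black wins it
exactly when the outcomes of $X$ and $Y$ are both $\geq a$ or both
$\geq b$. We call $X$ and $X'$ \emph{distinguishable} if, for some
3-terminal Hex position $Y$, the games $X\plusj Y$ and $X'\plusj Y$
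have different winners when White starts.

The \emph{dual} $X\opp$ is obtained by exchanging the colors of all
stones. Its black terminal $i$ is the former white terminal opposite
$i$. Since Hex has no draws, a black terminal of a full position is cut
off from the other two exactly when White joins the two terminals next
to it. So dualizing exchanges $\top$ with $\bot$ and fixes $a,b,c$.

\section{Chains of switches are distinguishable}\label{sec:infinite}

\subsection{A switch with six cells}

Informally, a position is live if Black has $a$ in hand and $b$ as an
option, and White cannot remove the option by forcing moves alone.

\begin{definition}
  By recursion on the number of empty cells, a position is \emph{live}
  if
  \begin{itemize}
  \item Black holds $a$ and can get $b$, and
  \item after each white move, either Black still holds $a$ without
    replying, or he has a reply that gives a live position.
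  \end{itemize}
  A \emph{switch} is a live position in which White, moving second, can
  keep terminals 1 and 2 apart.
\end{definition}

\begin{lemma}\label{lem:armed}
  Suppose that Black has a pairing that avoids an empty cell $w$,
  guarantees an outcome $\geq a$, and guarantees $\top$ if $w$ is
  black. Then the position is live.
\end{lemma}

\begin{proof}
  Black holds $a$, and can get $b$ by playing $w$. He answers a white
  move in a pair with its partner, which restores the hypothesis. After
  any other white move, the pairing is intact and he still holds $a$.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}
    \node[nd] (n3) at (0,2) {3};    \node[nd] (n4) at (2,2) {4};
    \node[nd] (n5) at (4,2) {5};    \node[nd] (n1) at (6,2) {1};
    \node[nd] (n2) at (1,-0.2) {2};
    \node[cl] (p) at (1,2.7) {$p$}; \node[cl] (q) at (1,1.3) {$q$};
    \node[cl] (v) at (3,2.7) {$v$}; \node[cl] (u) at (3,1.3) {$u$};
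    \node[cl] (w) at (5,2) {$w$};   \node[cl] (r) at (0,0.8) {$r$};
    \draw (n3)--(p)--(n4)--(v)--(n5)--(w)--(n1);
    \draw (n3)--(q)--(n4)--(u)--(n5);
    \draw (n3)--(r)--(n2) (q)--(n2) (u)--(n2);
  \end{tikzpicture}
  \caption{The network $S$. Nodes are numbered and cells are lettered.}
  \label{fig:S}
\end{figure}

Let $S$ be the network in Figure~\ref{fig:S}, which is the simpleswitch
of \cite[Sec.~4.5]{DS}. Its cells touch the following nodes:
\[
\begin{array}{c|c|c|c|c|c}
  w & u & v & q & p & r\\\hline
  1,5 & 2,4,5 & 4,5 & 2,3,4 & 3,4 & 2,3
\end{array}
\]

\begin{lemma}\label{lem:S}
  $S$ is a switch.
\end{lemma}

\begin{proof}
  White uses the pairs $\{w,u\},\{v,q\},\{p,r\}$. A black path from 1
  to 2 must begin with $w$. Then $u$ is white, so the path continues
  with $v$. Then $q$ is white, so it continues with $p$. Then $r$ is
  white as well, and no black cell touches~2.

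  Black holds $a$ by the pair $\{q,r\}$. He can get $b$ by playing $w$
  and using $\{p,q\},\{u,v\}$. A white move outside $\{q,r\}$ leaves
  him holding $a$. He answers $q$ with $u$ and adopts the pair
  $\{p,r\}$, and he answers $r$ with $q$ and adopts the pair $\{u,v\}$.
  In both cases the new pair guarantees that $2$, $3$, and $5$ are
  joined, so Lemma~\ref{lem:armed} applies.
\end{proof}

\subsection{A long chain lets Black wait}

We say that a chain \emph{has reserve $k$} if Black holds $a$ in every
link and at least $k$ links are live.

\begin{lemma}\label{lem:reserve}
  Consider a chain with reserve $k$.
  \begin{enumerate}
  \item[(i)] Black holds $a$. If $k\geq1$, he can get $b$.
  \item[(ii)] If $k\geq1$, then after any white move, either the chain
    has reserve $k-1$, or Black has a reply that restores reserve $k$.
  \item[(iii)] If $k\geq2$, Black holds $b$.
  \end{enumerate}
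\end{lemma}

\begin{proof}
  Part (i) follows from (C1) and (C2) by playing in each link
  separately. For (ii), look at the link where White moved. If Black
  still holds $a$ there, the chain has reserve $k-1$. Otherwise he has
  a reply after which he holds $a$ there again, and if the link was
  live, he has one that makes it live again. Part (iii) follows from
  (i) and (ii) by induction on the number of empty cells.
\end{proof}

Thus each unit of reserve that White removes gives Black a free move.
With enough reserve, he can fill the rest of the board before choosing
between $a$ and~$b$.

\begin{lemma}\label{lem:wait}
  Let $Y$ be a position with $e$ empty cells in which Black, moving
  second, can force an outcome in $\{a,b,\top\}$. Let $X$ be a chain
  with reserve $e+2$, and let $f:\{a,b,\top\}\to\{a,b\}$ be any
  function. When $X$ and $Y$ are played side by side, Black, moving
  second, can force an outcome $y\in\{a,b,\top\}$ in $Y$ and an outcome
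  $\geq f(y)$ in $X$.
\end{lemma}

\begin{proof}
  Until $Y$ is full, Black plays as follows. He meets moves in $Y$ with
  his strategy for $Y$. After a move in $X$, he restores the reserve if
  he can. If he cannot, it has dropped by only one, and he puts an extra
  stone anywhere in $Y$. At each of White's turns, the reserve
  therefore exceeds the number of empty cells of $Y$ by at least two.
  Once $Y$ is full, its outcome $y$ is known, and Black holds $f(y)$ in
  $X$ by Lemma~\ref{lem:reserve}.
\end{proof}

\subsection{Infinitely many positions}

\begin{theorem}\label{thm:distinct}
  Let $X_n$ be the chain of $n$ copies of a fixed switch. Then
  $X_0,X_1,\ldots$ are pairwise distinguishable. In particular, by
  Lemma~\ref{lem:S}, Hex has infinitely many pairwise distinguishable
  3-terminal positions.
\end{theorem}

\begin{proof}
  Each $X_i$ has reserve $i$. By (C3), White moving second can force an
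  outcome in $\{a,b,\bot\}$ in $X_i$. Dually, Black moving second can
  force an outcome in $\{a,b,\top\}$ in $X_i\opp$.

  Fix $n\geq0$ and $d\geq1$. We will distinguish $X_n$ from $X_{n+d}$.
  Let $Y=X_{e+2}\opp$, where $e$ is the number of empty cells of $X_n$.
  White wins $X_n\plusj Y$, even moving second. Indeed, by
  Lemma~\ref{lem:wait} with the colors exchanged, she can force an
  outcome $x\in\{a,b,\bot\}$ in $X_n$, together with an outcome in $Y$
  that is $\leq b$ if $x=a$, and $\leq a$ if $x=b$. On the other hand,
  for all large $N$, Black wins $X_N\plusj Y$ moving second, by
  Lemma~\ref{lem:wait} with $f(a)=f(\top)=a$ and $f(b)=b$.

  Hence, with White starting, there is some $t\in\{0,d,2d,\ldots\}$
  such that White wins $X_{n+t}\plusj Y$ and Black wins
  $X_{n+d+t}\plusj Y$. Regard the last $t$ links and $Y$ together as a
  single 3-terminal position $Y'$. The two games are then
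  $X_n\plusj Y'$ and $X_{n+d}\plusj Y'$.
\end{proof}

\section{Every superswitch is the value of a chain}\label{sec:exact}

\subsection{The order on games}

We recall the definitions from \cite[Defs.~4.1 and 4.3]{S}. A game is
either an outcome (an \emph{atomic} game), or has non-empty sets of left
options $G^L$ and right options $G^R$. A full position is atomic. The
left and right options of any other position are the results of Black's
and White's moves. Let $G^{(L)}$ stand for any left option of $G$, or
for $G$ itself if $G$ is atomic, and similarly for $G^{(R)}$. Then:
\begin{itemize}
\item $G\leq H$ means that $G^{(L)}\tri H$ for every $G^{(L)}$, and
  $G\tri H^{(R)}$ for every $H^{(R)}$.
\item $G\tri H$ means that $G^R\leq H$ for some $G^R$, or $G\leq H^L$
  for some $H^L$, or $G$ and $H$ are outcomes with $G\leq H$ in the
  order on outcomes.
\end{itemize}
Two games have the same value if each is $\leq$ the other.

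For an outcome $x$ and a position $X$, induction on $X$ shows that
$x\leq X$ exactly when Black holds $x$, and $x\tri X$ exactly when he
can get $x$. Likewise, $X\leq x$ exactly when White holds $x$.

\subsection{A switch with twelve cells}

Liveness will give the lower bound on the value of a chain. For the
upper bound, we need a matching notion for White.

\begin{definition}
  A position is \emph{closed} if White holds $a$. Recursively, it is
  \emph{tame} if it is closed, or if
  \begin{itemize}
  \item White can get $a$, and
  \item after each black move, either White holds $b$ without replying,
    or she has a reply that gives a tame position.
  \end{itemize}
\end{definition}

By induction, White moving second in a tame position can force an
outcome that is $\leq a$ or $\leq b$, and so can keep 1 and 2 apart. In
particular, a position that is both live and tame is a switch.

\begin{figure}[ht]
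  \centering
  \begin{tikzpicture}[scale=0.9]
    \node[nd] (n6) at (0,2) {6};      \node[nd] (n4) at (2,2) {4};
    \node[nd] (n5) at (4,2) {5};      \node[nd] (n1) at (6,2) {1};
    \node[nd] (n2) at (1,-0.2) {2};   \node[nd] (n3) at (-6,2) {3};
    \node[nd] (n7) at (-3,2) {7};     \node[nd] (n8) at (-4.5,0.8) {8};
    \node[nd] (n9) at (-2.1,0.8) {9}; \node[nd] (n10) at (-3.3,-0.2) {10};
    \node[cl] (p) at (1,2.7) {$p$};   \node[cl] (q) at (1,1.3) {$q$};
    \node[cl] (v) at (3,2.7) {$v$};   \node[cl] (u) at (3,1.3) {$u$};
    \node[cl] (w) at (5,2) {$w$};     \node[cl] (r) at (0,0.8) {$r$};
    \node[cl] (ww) at (-3,3.2) {$w'$};
    \node[cl] (uu) at (-4.5,2) {$u'$};
    \node[cl] (vv) at (-1.6,2) {$v'$};
    \node[cl] (qq) at (-3.3,0.8) {$q'$};
    \node[cl] (pp) at (-1.05,1.35) {$p'$};
    \node[cl] (rr) at (-1.2,-0.2) {$r'$};
    \draw (n6)--(p)--(n4)--(v)--(n5)--(w)--(n1);
    \draw (n6)--(q)--(n4)--(u)--(n5);
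    \draw (n6)--(r)--(n2) (q)--(n2) (u)--(n2);
    \draw (n3)--(ww)--(n6);
    \draw (n3)--(uu)--(n7)--(vv)--(n6);
    \draw (uu)--(n8)--(qq)--(n9)--(pp)--(n6);
    \draw (qq)--(n10)--(rr)--(n2) (n9)--(r);
  \end{tikzpicture}
  \caption{The network $P$.}
  \label{fig:P}
\end{figure}

Let $P$ be the network in Figure~\ref{fig:P}, which is the position of
\cite[Sec.~4.2]{DS}. Its cells touch the following nodes:
\[
\begin{array}{c|c|c|c|c|c}
  w & u & v & q & p & r\\\hline
  1,5 & 2,4,5 & 4,5 & 2,4,6 & 4,6 & 2,6,9\\[1.5ex]
  w' & u' & v' & q' & p' & r'\\\hline
  3,6 & 3,7,8 & 6,7 & 8,9,10 & 6,9 & 2,10
\end{array}
\]
The names reflect its structure. Apart from the edge between $r$ and
$9$, the unprimed cells form a copy of $S$, and the primed cells behave
as a copy of $S\opp$ with renumbered terminals. We do not rely on this,
but it explains why the pairings of Lemma~\ref{lem:S} reappear below,
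with the players exchanged on the primed cells.

\begin{lemma}\label{lem:Plive}
  $P$ is live.
\end{lemma}

\begin{proof}
  In addition to the pairs named below, Black always uses $\{w',u'\}$
  and $\{v',q'\}$. So he ends up with $w'$, or with $u'$ and $v'$, or
  with $u'$ and $q'$. Thus $3$ is joined to $6$, or to both $9$ and
  $10$. The following argument applies to $P$, and equally after one or
  both of these pairs have been split between the players. By
  induction, this takes care of white moves in these two pairs.

  The pair $\{p',r'\}$ joins $3$ to $6$ or to $2$, so Black holds $a$
  by $\{p',r'\},\{q,r\}$. The pair $\{p',r\}$ joins $3$ to $6$, so he
  can get $b$ by playing $w$ and using $\{p',r\},\{p,q\},\{u,v\}$. A
  white move at $p$, $u$, $v$, or $w$ leaves him holding $a$. He answers
  the other moves as follows:
  \[
  \begin{array}{c|c|c}
    \text{White's move} & \text{Black's reply} & \text{new pairs}\\\hline
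    q & u & \{p',r'\},\ \{p,r\}\\
    r & q & \{p',r'\},\ \{u,v\}\\
    p'\text{ or }r' & r & \{p,q\},\ \{u,v\}
  \end{array}
  \]
  Each row guarantees that $2$, $3$, $4$, $5$, and $6$ are joined, so
  Lemma~\ref{lem:armed} applies.
\end{proof}

\begin{lemma}\label{lem:Ptame}
  $P$ is tame.
\end{lemma}

\begin{proof}
  Consider the line of play in which Black takes $w,v,p$ in this order
  and White answers with $u,q,r$. Each of these black moves is on the
  only empty cell touching the component of terminal~1. So at each
  stage, White can close the position by taking that cell, either as
  her first move or in reply to any other black move. It therefore
  suffices to show that the position at the end of the line is tame.

  In that position, $1$ is joined to $6$, and only the primed cells are
  empty. White can get $a$ by playing $w'$ and using
  $\{u',v'\},\{p',q'\}$, for then the routes from $6$ through $v'$ and
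  $p'$ go no further than $7$ and $9$. She holds $b$ by the pair
  $\{q',r'\}$, which cuts off terminal~2. So only the black moves $q'$
  and $r'$ need a reply.
  \begin{itemize}
  \item She answers $q'$ with $u'$ and adopts the pair $\{p',r'\}$.
    Then $2$ cannot reach $6$, and $3$ can be reached only from $6$
    through $w'$.
  \item She answers $r'$ with $q'$ and adopts the pair $\{u',v'\}$.
    Then $2$ reaches only $10$, and $3$ can reach $6$ only through $w'$.
  \end{itemize}
  In both cases her pairing avoids $w'$, guarantees an outcome $\leq b$,
  and guarantees $\bot$ if $w'$ is white. Any such position is tame, by
  the reasoning of Lemma~\ref{lem:armed}: she can get $a$ by playing
  $w'$, she answers a move in a pair with its partner, and any other
  move leaves her holding $b$.
\end{proof}

\subsection{The value of a chain}

\begin{theorem}[Demer and Selinger \cite{DS}]
  For every $n\geq0$, the chain of $n$ copies of $P$ is a 3-terminal Hex
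  position of value $G_n$. Any two of these chains are distinguishable.
\end{theorem}

\begin{proof}
  By Lemmas~\ref{lem:Plive} and~\ref{lem:Ptame}, $P$ is a switch, so
  Theorem~\ref{thm:distinct} gives the second statement. For the first,
  call a chain \emph{$k$-tame} if all its links are tame and at most $k$
  of them are not closed. The chain of $n$ copies of $P$ has reserve $n$
  and is $n$-tame. So it is enough to prove the following for all chains
  $X$ and all $k\geq0$:
  \begin{enumerate}
  \item[(1)] If $X$ has reserve $k$, then $G_k\leq X$.
  \item[(2)] If $X$ is $(k+1)$-tame, then $X\tri G_k$.
  \item[(3)] If $X$ is $k$-tame, then $X\leq G_k$.
  \end{enumerate}
  For $k=0$, claims (1) and (3) follow from (C1), so in those two claims
  we assume $k\geq1$. We use induction on the number of empty cells.

  Suppose $X$ is full. In (1), its outcome is $\top$ by
  Lemma~\ref{lem:reserve}(i), and $G_k\leq\top$ by induction on $k$. In
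  (2) and (3), its outcome is $\leq a$. Then $X\tri G_i$ for every $i$,
  which gives both claims. Now suppose $X$ is not full.

  For (1), Lemma~\ref{lem:reserve}(i) gives $a\tri X$ and $b\tri X$. By
  Lemma~\ref{lem:reserve}(ii) and the induction hypothesis, each $X^R$
  satisfies $G_{k-1}\leq X^R$ or has a left option $\geq G_k$. Either
  way, $G_k\tri X^R$.

  For (2), White has a move to a $k$-tame chain: she closes a link that
  is not yet closed, or plays anywhere if there is none. The result is
  $\leq G_k$ by the induction hypothesis.

  For (3), we have $X\tri G_{k-1}$ by (2), and it remains to show that
  $X^L\tri G_k$ for every black move. There are three possibilities for
  the link where Black moved.
  \begin{itemize}
  \item White now holds $b$ in that link. She can keep 1 and 2 apart in
    all other links, so $X^L\leq b$ by (C3), and $b$ is a left option of
    $G_k$.
  \item White has a reply that leaves the link tame, and closed if it
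    was closed before. The resulting chain is $k$-tame, hence
    $\leq G_k$ by the induction hypothesis.
  \item The link was closed and is now full. Then it is still closed,
    so $X^L$ is $k$-tame, and $X^L\tri G_k$ by the induction hypothesis
    for (2).\qedhere
  \end{itemize}
\end{proof}

\section*{Conclusions and future work}

We have obtained the theorem of Demer and Selinger from a few pairings
and from the fact that a long chain lets its owner decide last. The
distinguishing argument applies to any switch, whatever its value. The
price is that our contexts are larger than those of \cite{DS}, where the
race between a superswitch and a dual superswitch is evaluated exactly.

The twelve-cell position was originally found by a computer search. Its
description as a six-cell switch overlapping its own dual suggests that
other entries of the database in \cite{DS} may have similar
explanations. These might help with the question, raised there, of which
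3-terminal values occur in Hex.

\end{document}
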